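\documentclass[10pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\At}{\widetilde{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Fixed points and the powering problem]{Fixed points on buildings and the powering problem\\ for high dimensional expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $r$-th power of a $\lambda$-expander graph is a $\lambda^{r}$-expander. We show that no local operation amplifies high dimensional expanders in this way. For $\At_{2}$-complexes of large density $q$ we find the exact obstruction: no power has links better than $\frac{\sqrt q}{q+1}$, so the geodesic powers of Kaufman and Parzanchevski are optimal. This follows from a sharp spectral criterion for fixed points on $\At_2$-buildings, whose extremal case is described by geodesic powers. In the opposite direction, we construct in every dimension bounded-degree complexes which can be amplified just as graphs can. Their $r$-th power, defined by extension of scalars, has the same vertices, edges of length $O(r)$, and link eigenvalues at most $\lambda^{r}$.
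\end{abstract}
\maketitle

\section{Introduction}

A graph is a $\lambda$-\emph{expander} when the nontrivial eigenvalues of its random walk are bounded by $\lambda$. Much of the usefulness of expanders comes from the ease of improving $\lambda$: joining the endpoints of all walks of length $r$ gives a $\lambda^{r}$-expander on the same vertices. This step drives both the Zig-Zag construction \cite{RVW} and gap amplification \cite{Din}. A \emph{high dimensional (HD) expander} is a simplicial complex whose links are expanders. The notion goes back to Garland \cite{Gar}, and applications such as \cite{DK} need the eigenvalues of the links to be very small. One would therefore like to amplify them as well.

Kaufman and Parzanchevski \cite{KP} took up this problem for \emph{$\At_d$-complexes}, the finite quotients of the building of $PGL_{d+1}(F)$, which include the Ramanujan complexes of \cite{LSV}. Here $F$ is a non-archimedean local field, and its residue order $q$ is called the \emph{density} of the complex. They defined the \emph{geodesic $r$-power} of such a complex, and proved that it is again a HD expander. However, the second eigenvalue of its worst one-dimensional links is $\frac{\sqrt q}{q+1}$ for every $r$. Thus geodesic powering preserves local expansion, and it remained to decide whether some other operation improves it.

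We answer this question for all local operations at once. By a \emph{power of radius $r$} of a complex $X$ we mean any connected pure complex $Y$ of dimension at least two, on the vertices of $X$, whose edges join vertices at distance at most $r$ in $X$. Let $\mu(Y)$ be the maximum, over the vertices of $Y$, of the second largest eigenvalue of the link. The \emph{systole} of $X$ is the length of its shortest non-contractible loop.

\begin{thm*}[Main theorem]
For every $d\geq2$ and $q$ there is $c(d,q)>0$ with the following property. If $Y$ is a power of radius $r$ of an $\At_{d}$-complex of density $q$, whose systole is large enough in terms of $d,q,r$, then $\mu(Y)\geq c(d,q)$. For all $q$ larger than an absolute constant one can take
\[
c(2,q)=\frac{\sqrt q}{q+1}.
\]
Consequently, no local operation amplifies all HD expanders, and in dimension two and large density the geodesic powers are optimal.
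\end{thm*}

No symmetry is required of $Y$, and the negative eigenvalues of its links are unrestricted. The full statement, Theorem \ref{thm:nopower}, also allows weights and a different vertex set.

The obstruction comes from the geometry of the building, and not from HD expansion itself. In \S\ref{sec:scalars} we find complexes which do have a power operation, with the same parameters as in graph powering:

\begin{thm*}[Thm.\ \ref{thm:power}]
For every $d\geq2$ and prime power $q$ there is an explicit infinite family of bounded-degree $d$-dimensional complexes $X_{n}$ $(n=16,16^2,\ldots)$, with powers
\[
X_n=X_{n}^{1}\subseteq X_{n}^{2}\subseteq X_{n}^{4}\subseteq\cdots\subseteq X_{n}^{n},
\]
such that $X_{n}^{r}$ has radius $O(r)$, and its one-dimensional links have second eigenvalue at most $(1/\sqrt q)^{r}$.
\end{thm*}

The two operations are related. In the links of a geodesic power the field $\F_{q}$ is replaced by a local ring of order $q^r$, whose residue field $\F_q$ still controls the spectrum. In ours it is replaced by the field $\F_{q^{r}}$. The work lies in doing so without changing the vertices and without creating long edges.

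\subsection{Fixed points}

By Garland's method, if $\mu(Y)<\frac12$ then every isometric action of $\pi_{1}(Y)$ on a Hilbert space has a fixed point \cite{Zuk,BS}. The main theorem follows from a sharp analogue for buildings.

\begin{thm*}[Thm.\ \ref{thm:fixed}]
Let $\B$ be an $\At_{2}$-building of large order $q$, and $Y$ a finite connected pure complex of dimension at least two. If $\pi_{1}(Y)$ acts on $\B$ without a fixed point, then $\mu(Y)\geq\frac{\sqrt q}{q+1}$. In case of equality, the universal cover of $Y$ maps equivariantly to a geodesic power of $\B$, taking triangles to triangles.
\end{thm*}

The reduction of such statements to an inequality in tangent cones, by means of harmonic maps, is due to Wang \cite{Wan}, and was developed by Gromov \cite{Gro} and by Izeki and Nayatani \cite{IN}. The difficulty is to prove the inequality when the cone is singular. The closest earlier result known to us is \cite[Thm.\ 3]{IN}, which gives a sufficient condition on the links for the building of $PGL_{3}(\mathbb{Q}_{2})$, by comparing its cones with Hilbert space. Further comparisons of this kind \cite{IKN,Toy} yield fixed points on many buildings for random groups in the graph model. Our contribution, in \S\ref{sec:cones}, is to prove the inequality directly, with the exact constant and the case of equality.

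\section{Definitions}

\subsection{Weighted complexes}

A \emph{weighted complex} is a finite pure $d$-dimensional complex $Y$, $d\geq2$, with a probability measure of full support on its $d$-cells. The measure is uniform unless stated otherwise, and links carry the conditional measures. A \emph{random edge} $(u,u')$ consists of the first two vertices of a randomly ordered random top cell. We write $\mu_{\tau}$ for the second largest eigenvalue of the resulting walk on the link of $\tau$, so that $\mu(Y)=\max_{y\in Y(0)}\mu_{y}$. The complex is a \emph{$\lambda$-HD expander} if $\mu_{\tau}\leq\lambda$ whenever $-1\leq\dim\tau\leq d-2$.

\begin{defn}
Let $0\leq\lambda<1$. An exchangeable pair of random variables $(u,u')$ is \emph{$\lambda$-expanding} if every square-integrable real function $g$ satisfies
\begin{equation}\label{eq:exp}
\E\,gg'\leq\lambda\,\E g^{2}+(1-\lambda)(\E g)^{2}\qquad(g=g(u),\ g'=g(u')).
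\end{equation}
Equivalently, $\E(g-g')^{2}\geq2(1-\lambda)\operatorname{Var}g$.
\end{defn}

Thus $\mu_{\tau}\leq\lambda$ iff a random edge of the link is $\lambda$-expanding, and any image of a $\lambda$-expanding pair is $\lambda$-expanding. We use Oppenheim's theorem \cite{Opp}: if $Y$ is connected and $\mu(Y)\leq\lambda<1$, then $\mu_{\emptyset}\leq\frac{\lambda}{1-\lambda}$.

\subsection{Buildings and their cones}\label{sub:buildings}

Throughout, $\B$ is either the building of $PGL_{d+1}(F)$, or any $\At_{2}$-building of order $q$, namely one whose vertex links are incidence graphs of projective planes of order $q$. It carries the usual CAT(0) metric, scaled so that the longest edges have length one. Groups act on it by simplicial isometries.

The edges of an $\At_{2}$-building are oriented so that the vertex type increases by one modulo three. An \emph{$r$-geodesic} is a directed path of $r$ edges, no two consecutive ones lying in a triangle. The triangles of the \emph{geodesic $r$-power} \cite{KP} are the triples of vertices which are joined cyclically by $r$-geodesics.

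The tangent cones $\T_{x}$ $(x\in\B)$ are proper CAT(0) cones, of finitely many isometry types. In a cone we write $|\xi|$ for the distance to the apex and $\langle\xi,\omega\rangle=|\xi||\omega|\cos\angle(\xi,\omega)$, so that $d(\xi,\omega)^{2}=|\xi|^{2}+|\omega|^{2}-2\langle\xi,\omega\rangle$. A random point $\xi$ is \emph{centered} if $\E\langle\omega,\xi\rangle\leq0$ for all $\omega$, or equivalently, if the apex minimizes $\E\,d(\cdot,\xi)^{2}$. We need the following standard facts (see \cite{BH} and \cite[\S\S1--2]{IN}):
\begin{enumerate}
\item[(a)] The map $\log_{x}\colon\B\to\T_{x}$, which records direction and distance from $x$, is $1$-Lipschitz.
\item[(b)] For a finitely valued random point $y\in\B$, the function $\E\,d(\cdot,y)^{2}$ has a minimizer $x$, and $\log_{x}y$ is centered.
\item[(c)] If $|\omega|=1$, the function $\langle\omega,\cdot\rangle$ is $1$-Lipschitz.
\item[(d)] In any CAT(0) space, $d(x_1,x_2)^{2}+d(y_1,y_2)^{2}\leq\sum_{i,j}d(x_i,y_j)^{2}$.
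\end{enumerate}

\begin{defn}
A finitely valued exchangeable pair $(\xi,\xi')$ in a cone is \emph{critical} if $\xi$ is centered and
$\E\langle\xi,\xi'\rangle\geq\frac12\E|\xi|^{2}>0$.
\end{defn}

\section{Expansion in tangent cones}\label{sec:cones}

We shall see in \S\ref{sec:fixed} that an action without a fixed point maps a random edge of some link to a critical pair. Here we determine how well such a pair can expand.

\subsection{General cones}

\begin{prop}\label{prop:general}
For every proper CAT(0) cone there is $c>0$ such that no critical pair in it is $c$-expanding.
\end{prop}

\begin{proof}
We first show that a square-integrable $0$-expanding pair satisfies
\begin{equation}\label{eq:twothirds}
\E\,d(\xi,\xi')^{2}\geq\tfrac23\,\E D,\qquad D=d(\xi,\xi'')^{2},
\end{equation}
where $\xi''$ is an independent copy of $\xi$. Approximating $\xi$ in $L^{2}$ by a function of $\xi$, we may assume that it takes finitely many values, with probabilities $\pi_{i}>0$ and joint probabilities $w_{ij}$. By \eqref{eq:exp} the matrix $\big(1-\frac{w_{ij}}{\pi_{i}\pi_{j}}\big)$ is positive semidefinite, and it annihilates $\pi$. It therefore equals $\sum_{k}h_{k}(i)h_{k}(j)$, with $\E h_{k}=0$ and $\sum_{k}h_{k}^{2}\leq1$.

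Fix $h=h_{k}$. Its positive and negative parts $h_{\pm}$ have equal mass. Integrating (d) with the $x_{i}$ weighted by $h_{+}$ and the $y_{j}$ by $h_{-}$ gives $\E(h_{+}h_{+}''+h_{-}h_{-}'')D\leq4\E h_{+}h_{-}''D$. Hence
\[
\E hh''D\leq2\E h_{+}h_{-}''D\leq\tfrac14\E(h-h'')^{2}D=\tfrac12\E h^{2}D-\tfrac12\E hh''D,
\]
so that $\E hh''D\leq\frac13\E h^{2}D$. Since $\E\,d(\xi,\xi')^{2}=\E D-\sum_{k}\E h_{k}h_{k}''D$, this proves \eqref{eq:twothirds}. If $\xi$ is also centered then $\E D\geq2\E|\xi|^{2}$, and \eqref{eq:twothirds} gives $\E\langle\xi,\xi'\rangle\leq\frac13\E|\xi|^{2}$.

Suppose now that $(\xi_{n},\xi_{n}')$ are critical and $\lambda_{n}$-expanding with $\lambda_{n}\to0$, and scale them so that $\E|\xi_{n}|^{2}=1$. By properness, a subsequence converges in law to a pair $(\xi,\xi')$, where $\xi$ is centered and $\E|\xi|^{2}\leq1$. This pair is $0$-expanding, as it suffices to test \eqref{eq:exp} on bounded continuous functions. For $R>0$, the function $g=|\xi_n|(1+R\one_{|\xi_n|>R})$ has mean at most $2$, so \eqref{eq:exp} yields
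\[
\E\left[|\xi_{n}||\xi_{n}'|\,\one_{\max(|\xi_{n}|,|\xi_{n}'|)>R}\right]\leq\frac{\E gg'}{R}\leq\frac{4+\lambda_{n}(R+1)^{2}}{R}.
\]
Letting $n\to\infty$ and then $R\to\infty$, we obtain $\E\langle\xi,\xi'\rangle\geq\frac12$, a contradiction.
\end{proof}

\subsection{The cone over a projective plane}

Fix a projective plane of order $q$, with points $P$ and lines $L$. Let $\T$ be the cone over its incidence graph, whose edges are given length $\pi/3$. An element of $\T$ has the form $\xi=ap+b\ell$, with $p\in\ell$ and $a,b\geq0$, and we regard it as a vector $(\xi_{w})\in\mathbb{R}^{P\sqcup L}$. Any two edges of the graph lie in a hexagon, and the cone over a hexagon is a Euclidean plane. Hence $\langle\xi,\xi'\rangle$ is bilinear in these coordinates, and equals $1,\frac12,-\frac12,-1$ on vertices at distance $0,1,2,3$ respectively. In particular $|\xi|^{2}=a^{2}+ab+b^{2}$. We write $\|\cdot\|$ for the standard norm of $\mathbb{R}^{P\sqcup L}$, and
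\[
\eps=\frac{\sqrt q}{q+1}.
\]

\begin{thm}\label{thm:cone}
There is an absolute constant $q_{0}$ such that the following holds for $q\geq q_{0}$. If a critical pair in $\T$ is $\lambda$-expanding with $\lambda\leq\eps$, then $\lambda=\eps$ and the pair equals $(rv,rv')$, where $r>0$ is a constant, $v$ is uniform on $P\sqcup L$, and $v'$ is adjacent to $v$.
\end{thm}

The natural test functions are the eigenfunctions of the plane, but they need not have mean zero under the unknown distribution of $\xi$. Most of the proof consists of showing that this distribution has to be uniform.

\begin{proof}
Consider any sequence of such pairs with $q\to\infty$. It suffices to prove the conclusion for all but finitely many of them. Asymptotic notation refers to this sequence, and implied constants are absolute.

Put $\rho=a+b$, and scale so that $\E\rho=1$. Let
\[
s=a-b',\qquad s'=a'-b,\qquad W_{i}=\E\sum\nolimits_{\operatorname{dist}(w,w')=i}\xi_{w}\xi_{w'}'.
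\]
Then $W_{1}+W_{3}=2\E ab'$, and therefore
\begin{equation}\label{eq:ids}
\E(a^{2}+b^{2})=\E s^{2}+W_{1}+W_{3},\qquad W_{0}+W_{2}=\E(aa'+bb')=\E ss'+2\E ab.
\end{equation}
By the first identity, the inequality $\E\langle\xi,\xi'\rangle\geq\frac12\E|\xi|^{2}$ reads
\begin{equation}\label{eq:crit}
\E s^{2}+\E ab+W_{2}+3W_{3}\leq2W_{0}.
\end{equation}
Also $\rho-\rho'=s-s'$, so that $\operatorname{Var}\rho\leq4\E s^{2}$ by \eqref{eq:exp}.

\smallskip
\emph{Step 1: $W_{0}=o(1)$.} Substituting $2\E ab\geq W_{0}+W_{2}-\E s^{2}$ in \eqref{eq:crit} gives
\begin{equation}\label{eq:lower}
\tfrac13\E s^{2}+W_{2}+2W_{3}\leq W_{0}.
\end{equation}
For a vertex $w$ write $\langle w,\xi\rangle=\xi_{w}+\frac12h_{w}-k_{w}$, where
\[
h_{w}=\sum_{u\sim w}\xi_{u},\qquad k_{w}=\frac12\sum_{\operatorname{dist}(u,w)=2}\xi_{u}+\sum_{\operatorname{dist}(u,w)=3}\xi_{u}.
\]
As $\xi$ is centered, $\E\xi_{w}+\frac12\E h_{w}\leq\E k_{w}$. Together with $\rho\leq\xi_{w}+h_{w}+2k_{w}$ this gives $\E k_{w}\geq\frac14$. Thus the numbers $\theta_{w}=\E\xi_{w}/\E k_{w}$ satisfy $\theta:=\max_w\theta_{w}\leq1$ and $\sum_w\theta_{w}\leq4$. Apply \eqref{eq:exp} to the mean-zero functions $\xi_{w}-\theta_{w}k_{w}$, discard the nonnegative terms $\theta_w^2\E k_wk_w'$, and sum over $w$. Since $2\sum_{w}\E\xi_{w}k_{w}'=W_{2}+2W_{3}$ and $0\leq k_w\leq\rho$, we get
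\[
W_{0}\leq\theta(W_{2}+2W_{3})+5\eps\,\E\rho^{2}.
\]
Comparing with \eqref{eq:lower}, both $\frac13\E s^{2}$ and $(1-\theta)W_{0}$ are at most $5\eps\E\rho^{2}$. As $\E\rho^2\leq1+4\E s^2$, it follows that $\E s^{2}$, $\operatorname{Var}\rho$ and $(1-\theta)W_{0}$ are all $O(\eps)$.

If $W_{0}$ stays bounded below along a subsequence, then $\theta\to1$ along it. By duality we may assume $\theta=\theta_{p}$ with $p\in P$. Then $\E h_{p}\leq2(1-\theta)=o(1)$, and
\[
\E\xi_{p}=\theta\,\E k_{p}\geq\theta(\E b-\E h_{p})=\E a-o(1),
\]
since $\E a-\E b=\E s$. Now $\min(a,b)\leq(a-\xi_{p})+h_{p}$, so $\E\min(a,b)=o(1)$. From $ab\leq\min(a,b)+\rho|\rho-1|$ we deduce $\E ab=o(1)$, and then $W_{0}=o(1)$ by \eqref{eq:ids}. This contradiction proves the claim.

\smallskip
\emph{Step 2: rounding to vertices.} Let $v=v(\xi)$ be a vertex at which $\xi$ has its largest coordinate, chosen by a fixed rule. Let $\pi$ be the distribution of $v$, and put $\zeta=\xi-v$ and $\delta=\Pr(v\not\sim v')$. We have $\|\zeta\|^{2}\leq2(\rho-1)^{2}+3ab$. If $\|\zeta\|,\|\zeta'\|\leq\frac14$ and $v\not\sim v'$, then either $v,v'$ are on the same side and $|s|\geq\frac12$, or they are at distance three and $\xi_v\xi'_{v'}\geq\frac9{16}$. Hence \eqref{eq:crit} and Markov's inequality give
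\begin{equation}\label{eq:round}
\E\|\zeta\|^{2}=O(W_{0}),\qquad\delta=O(W_{0}).
\end{equation}
In particular $\pi(P)$ and $\pi(L)$ are $\frac12+o(1)$. Writing $N(w)$ for the set of neighbors of $w$, we claim that
\begin{equation}\label{eq:kappa}
\kappa:=\max_{w}\pi\big(\{w\}\cup N(w)\big)=o(1).
\end{equation}
Suppose that there are no incidences between $S\subseteq P$ and $S'\subseteq L$. The bounded function
\[
g=(\one_{S}-2\pi(S)\one_{P})-(\one_{S'}-2\pi(S')\one_{L})
\]
of $v$ has $\E g=o(1)$ and $\E gg'=4\pi(S)\pi(S')+o(1)$. So by \eqref{eq:exp}, uniformly in such $S,S'$,
\begin{equation}\label{eq:mix}
\pi(S)\pi(S')=o(1).
\end{equation}
Let $p\in P$, and let $t$ be the mass of the lines which miss $p$. Then $\pi_{p}t=o(1)$ by \eqref{eq:mix}. On the other hand $\E\langle p,v\rangle=\frac32(\pi_{p}-t)+o(1)$, and this is at most $o(1)$ by centering and \eqref{eq:round}. Thus $\pi_{p}=o(1)$ uniformly in $p$, and the same holds for lines. We can therefore split $N(p)$ into two sets $S_1',S_2'$, each of mass $\frac12\pi(N(p))+o(1)$. Let $S$ consist of the points other than $p$ on the lines of $S_1'$. Then $\pi(S)\geq\pi(S_1')-\pi_{p}-\delta$, and no point of $S$ lies on a line of $S_2'$. Now \eqref{eq:mix} gives $\pi(N(p))=o(1)$, and \eqref{eq:kappa} follows by duality.

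Let $m=\E\xi\in\mathbb{R}^{P\sqcup L}$. The coordinate $\zeta_{w}$ vanishes unless $v\in\{w\}\cup N(w)$, so by Cauchy--Schwarz
\begin{equation}\label{eq:mean}
\|m-\pi\|^{2}=\sum\nolimits_{w}(\E\zeta_{w})^{2}\leq\kappa\,\E\|\zeta\|^{2}=o(1)W_{0}.
\end{equation}

\smallskip
\emph{Step 3: the spherical function.} Let $A$ be the adjacency matrix of the incidence graph, and let $x^{\circ}$ denote the projection of a vector $x$ to the orthogonal complement of $\one_{P},\one_{L}$. The axioms of a projective plane give $A^{2}x^{\circ}=qx^{\circ}$. Define $\Phi_{wu}=\phi_{\operatorname{dist}(w,u)}$, where
\[
(\phi_{0},\phi_{1},\phi_{2},\phi_{3})=\Big(1,\ \eps,\ -\frac1{q(q+1)},\ -\frac1{q\sqrt q}\Big).
\]
The matrix $\Phi$ is a polynomial in $A$, and $A\Phi=\sqrt q\,\Phi$. It is therefore a multiple of the projection to the $\sqrt q$-eigenspace, and by taking traces the factor is $\frac{2(q^{2}+q+1)}{q^{2}+q}\leq3$. By \eqref{eq:ids} and \eqref{eq:crit},
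\begin{align*}
\E\,\xi^{t}\Phi\xi'-\eps\,\E\,\xi^{t}\Phi\xi & =W_{0}+\phi_{2}W_{2}+(\phi_{3}-\eps)W_{3}-\eps\E s^{2}-2\eps^{2}\E ab\\
 & \geq W_{0}-\eps\left(W_{2}+3W_{3}+\E s^{2}+\E ab\right)\geq(1-2\eps)W_{0}.
\end{align*}
Applying \eqref{eq:exp} to the coordinates of $\Phi^{1/2}\xi$, we conclude that
\begin{equation}\label{eq:key}
(1-2\eps)W_{0}+(\eps-\lambda)\,\E\,\xi^{t}\Phi\xi\leq m^{t}\Phi m\leq3\|m^{\circ}\|^{2}.
\end{equation}
By \eqref{eq:mean} the right side is at most $6\|\pi^{\circ}\|^{2}+o(1)W_{0}$. Hence
\begin{equation}\label{eq:delta}
W_{0}=O(\|\pi^{\circ}\|^{2}),\qquad\delta=O(\|\pi^{\circ}\|^{2}).
\end{equation}

\smallskip
\emph{Step 4: $\|\pi\|_{\infty}=o(\eps)$.} Fix $c>0$, and put $M=2+2/c$ and $\delta_{w}=\Pr(v=w,\,v'\not\sim w)$. If $\pi_{w}\geq c\eps$, then \eqref{eq:exp} for $g=\one_{w}+M\pi_{w}\one_{N(w)}$ gives
\[
2M\pi_{w}(\pi_{w}-\delta_{w})\leq\eps(\pi_{w}+M^{2}\pi_{w}^{2}\kappa)+\pi_{w}^{2}(1+M\kappa)^{2}\leq\left(\tfrac M2+o(1)\right)\pi_{w}^{2},
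\]
so that $\pi_{w}\leq2\delta_{w}$ for large $q$. Therefore $\|\pi\|_{\infty}\leq\max(c\eps,2\delta)$ and $\|\pi\|^{2}\leq c\eps+4\delta^{2}$. By \eqref{eq:delta} we have $\delta=O(c\eps+\delta^{2})$, and as $\delta=o(1)$ this gives $\delta=O(c\eps)$. Thus $\|\pi\|_{\infty}=O(c\eps)$ for large $q$, and $c$ was arbitrary.

\smallskip
\emph{Step 5: $\pi^{\circ}=0$.} Apply \eqref{eq:exp}, with $\eps$ in place of $\lambda$, to each function $g_{w}=\Phi_{wv}$ separately:
\begin{equation}\label{eq:each}
\E\left[g_{w}g_{w}'-\tfrac\eps2(g_{w}^{2}+g_{w}'^{2})\right]\leq(\Phi\pi)_{w}^{2}.
\end{equation}
Let $z_{w}$ be the contribution of the event $v\sim v'$ to the left side. Since $\sum_{w}g_{w}^{2}\leq3$, the absolute values of the remaining contributions sum to at most $6\delta$. By \eqref{eq:each} and \eqref{eq:delta},
\begin{equation}\label{eq:zplus}
\sum\nolimits_{w}\max(z_{w},0)\leq9\|\pi^{\circ}\|^{2}+6\delta=O(\|\pi^{\circ}\|^{2}).
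\end{equation}
To compute $z$, put $x_{w}=\pi_{w}-\delta_{w}$ and $t_{i}=\phi_{i}\phi_{i+1}-\frac\eps2(\phi_{i}^{2}+\phi_{i+1}^{2})$. Sorting the edges by their distance from $w$ gives
\[
z_{w}=2t_{0}x_{w}+2t_{1}\big((Ax)_{w}-x_{w}\big)+t_{2}\Big(\sum\nolimits_ux_u-2(Ax)_{w}\Big).
\]
This linear expression vanishes for constant $x$, because $\E g_{w}g_{w}'=\eps\E g_{w}^{2}$ for a uniformly random edge. By exchangeability $x(P)=x(L)$, so $x-x^{\circ}$ is constant. With $\bar A=\frac{A}{q+1}$ we obtain
\[
z=(\alpha-\beta\bar A)x^{\circ},\qquad\alpha=2(t_{0}-t_{1}),\quad\beta=2(q+1)(t_{2}-t_{1}).
\]
In particular $\sum_w z_{w}=0$, so $\|z\|_{1}=O(\|\pi^{\circ}\|^{2})$ by \eqref{eq:zplus}. Since $t_{0}=\frac\eps2(1-\eps^{2})$ and $t_{1},t_{2}=O(\eps^{3})$, we have $\alpha\sim\eps$ and $\beta=O(\eps)$. Moreover $(\alpha^{2}-\beta^{2}\eps^{2})x^{\circ}=(\alpha+\beta\bar A)z$, and $\bar A$ is stochastic, so that $\|x^{\circ}\|_{1}=O(\|z\|_{1}/\eps)$. Altogether,
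\[
\|\pi^{\circ}\|_{1}\leq\|x^{\circ}\|_{1}+2\delta=O\Big(\frac{\|\pi^{\circ}\|^{2}}{\eps}\Big)\leq O\Big(\frac{\|\pi\|_{\infty}}{\eps}\Big)\|\pi^{\circ}\|_{1}.
\]
By Step 4, this forces $\pi^{\circ}=0$ for large $q$. Then $W_{0}=0$ by \eqref{eq:delta}, and \eqref{eq:round} shows that $\xi=v$ and $v\sim v'$ almost surely. Hence $m=\pi$ is uniform. Finally, \eqref{eq:key} gives $\lambda=\eps$.
\end{proof}

\section{Optimality of geodesic powers}\label{sec:fixed}

We may assume $q_{0}\geq7$. If $\B$ is an $\At_{2}$-building of order $q\geq q_{0}$, put $c(\B)=\frac{\sqrt q}{q+1}$. Otherwise, let $c(\B)$ be a positive constant which satisfies Proposition \ref{prop:general} for all the tangent cones of $\B$. We arrange that $c(\B)\leq\frac13$, and that it depends only on $d$ and $q$.

\begin{thm}\label{thm:fixed}
Let $Y$ be a connected weighted complex, and suppose that $\pi_{1}(Y)$ acts on $\B$ without a fixed point. Then $\mu(Y)\geq c(\B)$. If $\B$ is an $\At_{2}$-building of order $q\geq q_{0}$ and equality holds, then for some $r\geq1$ there is an equivariant map $\widetilde Y(0)\to\B(0)$ which takes every triangle of the universal cover $\widetilde Y$ to a triangle of the geodesic $r$-power.
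\end{thm}

\begin{proof}
We follow the method of \cite{Wan,IN}. The energy of an equivariant map $f\colon\widetilde Y(0)\to\B$ is $\mathcal E(f)=\E\,d(fu,fu')^{2}$, where $(u,u')$ is a lift of a random edge. It attains its infimum, for the following reason. Choose representatives $y_{i}$ of the vertex orbits, and closed chambers $C_{i}\ni fy_{i}$. The energy is a positive combination of finitely many terms $d(fy_{i},\gamma fy_{j})^{2}$. As a function of the barycentric coordinates of the points $fy_{i}$, it is determined by the Weyl distances between the chambers $C_{i}$ and $\gamma C_{j}$. For bounded energy these distances take finitely many values, so we are minimizing finitely many continuous functions on a compact set.

Let $f$ be a minimizer. As there is no fixed point, $\mathcal E(f)>0$. For a vertex $y$ and a random edge $(u,u')$ of its link, put $\xi_{y}=\log_{fy}fu$ and $\xi_{y}'=\log_{fy}fu'$. No neighbor of $y$ lies in its orbit, so $fy$ minimizes $\E\,d(\cdot,fu)^{2}$, and $\xi_{y}$ is centered by (b). When $y$ is random as well, $(y,u,u')$ is a random triangle, and (a) gives
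\[
\E\,d(\xi_{y},\xi_{y}')^{2}\leq\E\,d(fu,fu')^{2}=\mathcal E(f)=\E|\xi_{y}|^{2}.
\]
In other words,
\begin{equation}\label{eq:garland}
\E\langle\xi_{y},\xi_{y}'\rangle\geq\tfrac12\E|\xi_{y}|^{2}>0.
\end{equation}
Thus $(\xi_{y},\xi_{y}')$ is critical for some $y$, and in the general case we are done by Proposition \ref{prop:general}.

Let $\B$ be of type $\At_{2}$ and order $q\geq q_{0}$. At a point which is not a vertex, the space of directions is a circle of length $2\pi$, or a union of $q+1$ arcs of length $\pi$ with common endpoints. These embed isometrically in the incidence graph of a plane of order $q$, as a hexagon and as the union of the shortest paths between two opposite vertices. The corresponding subcones are closed and convex. Projection to them is $1$-Lipschitz, so a centered random point remains centered in the larger cone. Therefore Theorem \ref{thm:cone} applies at every point of $\B$, and $\mu(Y)\geq\eps$.

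If $\mu(Y)=\eps$, that theorem gives $\E\langle\xi_{y},\xi_{y}'\rangle\leq\frac12\E|\xi_{y}|^{2}$ for each fixed $y$, and by \eqref{eq:garland} these are all equalities. So for every $y$, either $\xi_{y}\equiv0$, or the pair has the form $(r_{y}v,r_{y}v')$ described there. By connectivity the latter always holds, with a common value $r_y=r$. Since $v$ ranges over all points and lines, every $fy$ is a vertex of $\B$. For adjacent $y,u$, the segment from $fy$ to $fu$ lies in an apartment and starts along an edge. It is thus a straight path of $r$ edges, which is an $r$-geodesic in one of its two directions. Finally, $v$ and $v'$ lie on different sides of the link, so at each corner of a triangle one geodesic enters and the other leaves.
\end{proof}

\begin{thm}\label{thm:nopower}
There is $C=C(d,q)$ with the following property. Let $X=\Gamma\backslash\B$, where $\Gamma$ acts freely, have systole larger than $3r$. Let $Y$ be a connected weighted complex, and $f\colon Y(0)\to X$ a map which takes neighbors to points at distance at most $r$. If $\mu(Y)<c(\B)$, then $f$ takes at least half of the vertex measure of $Y$ into a single ball of radius $Cr$.
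\end{thm}

\begin{proof}
Extend $f$ to the edges by shortest paths. The boundary of a triangle goes to a loop of length at most $3r$, so $f$ extends to the two-skeleton and induces a homomorphism $\pi_{1}(Y)\to\Gamma$. Its image fixes a point by Theorem \ref{thm:fixed}, and is therefore trivial. Hence $f$ lifts to a map $\tilde f$ into $\B$, which still takes neighbors to points at distance at most $r$.

Let $(u,u')$ be a random edge of $Y$, which is $\frac12$-expanding by Oppenheim's theorem. Choose $o\in\B$ for which $\xi=\log_{o}\tilde fu$ is centered. Choose also unit vectors $\omega_{1},\ldots,\omega_{M}\in\T_{o}$, with $M=M(d,q)$, such that every direction is within angle $\pi/3$ of one of them. The functions $g_{i}=\langle\omega_{i},\xi\rangle$ satisfy $\E g_{i}\leq0$ and $|\xi|\leq2\max_{i}g_{i}$. By (a) and (c) they also satisfy $\operatorname{Var}g_{i}\leq\E(g_{i}-g_{i}')^{2}\leq r^{2}$. Thus
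\[
\E\,d(o,\tilde fu)^{2}=\E|\xi|^{2}\leq4\sum\nolimits_{i}\operatorname{Var}g_{i}\leq4Mr^{2},
\]
and Markov's inequality gives the claim with $C=\sqrt{8M}$.
\end{proof}

\begin{proof}[Proof of the main theorem]
Take $f$ to be the identity on the vertices. Every vertex of $Y$ lies in at least one top cell, and in at most $O_{d,q,r}(1)$ of them. A ball of radius $Cr$ therefore has measure $O_{d,q,r}(1/|X(0)|)$, which is less than $\frac12$ when the systole is large. By Theorem \ref{thm:nopower}, $\mu(Y)\geq c(\B)$.
\end{proof}

\begin{rem}
We have not computed $q_{0}$, and we do not know whether the sharp bound holds for all $q$. It does hold for all $q$ when the power is given by a $PGL_{3}(F)$-invariant rule on the vertices of the building. Indeed, \eqref{eq:garland} is valid for the identity map, invariance gives $m^{\circ}=0$, and the proof of \eqref{eq:key} uses neither centering nor the size of $q$. The best constant for $d\geq3$ remains open.
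\end{rem}

\section{Powering by extension of scalars}\label{sec:scalars}

We use the coset complexes of Kaufman and Oppenheim \cite{KO}, over an algebra with a bounded number of generators whose center is a large field. Finitely generated objects with a large center go back to Hall \cite{Hal}, and boundedly generated matrix algebras were used to build expanders by Kassabov \cite{Kas}. What we need in addition is that every subfield can be reached at a cost linear in its degree.

\subsection{The construction}

Fix $d\geq2$ and a prime power $q$; implied constants may now depend on both. Let $n=16^{m}$, $\K=\F_{q^{n}}$, and $\K_{j}=\F_{q^{16^{j}}}$ for $0\leq j\leq m$. For $j<m$ choose $\alpha_{j}$ with $\K_{j+1}=\K_{j}(\alpha_{j})$, and put $\alpha_{m}=\alpha_{m+1}=1$.

Let $R$ be the algebra of matrices over $\K$ indexed by $\mathbb{Z}/2^{m+1}\mathbb{Z}$, and let $\nu(x)\in\{0,\ldots,m+1\}$ be the $2$-adic valuation of an index $x$. Let $S\in R$ be the shift $x\mapsto x+1$, let $E_{j}$ be the diagonal projection to $\{x:\nu(x)\equiv j\bmod2\}$, and let $\Delta=\operatorname{diag}(\alpha_{\nu(x)})$. Put
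\[
\Sigma=\{1,S,S^{-1},E_{0},E_{1},\Delta,\Delta^{-1}\}.
\]
We denote by $e_{ij}(a)\in GL_{d+1}(R)$ the elementary matrices, with indices modulo $d+1$. For a field $\F_{q}\subseteq\F\subseteq\K$, define
\[
U_{i}(\F)=\{e_{i,i+1}(a):a\in\operatorname{span}_{\F}\Sigma\},\qquad H_{i}(\F)=\langle U_{j}(\F):j\neq i\rangle.
\]
Let $H_{i}=H_{i}(\F_{q})$, and let $G$ be the group generated by $\bigcup_{i}U_{i}(\F_{q})$. Word length in $G$ refers to this generating set. Lemma \ref{lem:short} below shows that $G$ contains all the groups $H_{i}(\F)$.

\begin{defn}[Scalar powering]
For $r\mid n$, the complex $X_{n}^{r}$ has vertex set $V_{n}=\bigsqcup_{i}G/H_{i}$, and its $d$-cells are the sets $\{g_{0}H_{0},\ldots,g_{d}H_{d}\}$ for which $\bigcap_{i}g_{i}H_{i}(\F_{q^{r}})\neq\emptyset$. We write $X_{n}=X_{n}^{1}$.
\end{defn}

Clearly $X_n^r\subseteq X_n^{r'}$ when $r\mid r'$.

\begin{thm}\label{thm:power}
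There are constants $C,D$, depending only on $d$ and $q$, such that for every $n=16^{m}$ and $r\mid n$:
\begin{enumerate}
\item $X_{n}^{r}$ is a power of radius $Cr$ of $X_{n}$, and each of its vertices lies in at most $D^{r}$ top cells.
\item Its one-dimensional links have second eigenvalue at most $q^{-r/2}$. If $q^{r/2}>d$, it is a $\frac{1}{q^{r/2}-d+1}$-HD expander.
\item $q^{n}/D\leq|V_{n}|\leq q^{Cn^{3/2}}$.
\end{enumerate}
\end{thm}

In particular, the admissible exponents $r$ reach at least a constant times $(\log|V_{n}|)^{2/3}$.

\subsection{Lengths of edges}

We first recall the structure of the stabilizers, following \cite{KO}. Fix $\F=\F_{q^{r}}$ and $T=\operatorname{span}_{\F}\Sigma$. Let $T^{k}$ be the span of the $k$-fold products of elements of $T$, so that $\dim_{\F}T^{k}\leq7^{k}$. For a nonempty set of indices $I$, let $M_{I}$ consist of the matrices with ones on the diagonal, whose $(j,j+k)$-entry $(1\leq k\leq d)$ lies in $T^{k}$ if $\{j,\ldots,j+k-1\}\cap I=\emptyset$, and vanishes otherwise.

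After a cyclic shift of the indices, $M_{I}$ is a group of upper unitriangular matrices. Each of its elements is the product, in a suitable order, of the elementary matrices given by its entries. By the relation $[e_{ij}(a),e_{jk}(b)]=e_{ik}(ab)$, the group $M_I$ is generated by the $U_{j}(\F)$ with $j\notin I$. Hence
\begin{equation}\label{eq:stab}
H_{i}(\F)=M_{\{i\}},\qquad\bigcap\nolimits_{i\in I}H_{i}(\F)=M_{I},\qquad|H_{i}(\F)|\leq q^{O(r)}.
\end{equation}

\begin{lem}\label{lem:short}
Every element of $H_{i}(\F_{q^{r}})$ lies in $G$ and has word length $O(r)$.
\end{lem}

\begin{proof}
For $a\in R$, let $\ell(a)\in[0,\infty]$ be the largest word length of a matrix $e_{ij}(a)$. The elementary relations give
\[
\ell(a+b)\leq\ell(a)+\ell(b),\qquad\ell(ab)\leq2\ell(a)+2\ell(b),
\]
and $\ell=O(1)$ on $\operatorname{span}_{\F_{q}}\Sigma$. By repeated halving, a product of $k$ elements of $\Sigma$ has $\ell=O(k^{2})$.

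If $u\in R$ is invertible, then $e_{ik}(u)e_{ki}(-u^{-1})e_{ik}(u)e_{ik}(-1)e_{ki}(1)e_{ik}(-1)$ is diagonal, with $u$ and $u^{-1}$ in places $i$ and $k$ and ones elsewhere. For $j\neq i,k$ it conjugates $e_{ij}(a)$ to $e_{ij}(ua)$, so that
\begin{equation}\label{eq:unit}
\ell(ua)\leq\ell(a)+O\big(\ell(u)+\ell(u^{-1})+1\big).
\end{equation}

Let $P_{j}$ and $Q_{j}$ be the diagonal projections to $\{\nu\geq j\}$ and $\{\nu=j\}$, and let $j<m$. If $\nu(x)=j$ then $\nu(x-2^{j+1})=j$, while if $\nu(x)>j$ then one of $x$ and $x-2^{j+1}$ has valuation exactly $j+1$. Therefore
\[
P_{0}=1,\qquad Q_{j}=P_{j}E_{j}S^{2^{j+1}}E_{j}S^{-2^{j+1}},\qquad P_{j+1}=S^{2^{j}}Q_{j}S^{-2^{j}},
\]
and by induction $Q_{j}$ is a product of $O(2^{j})$ elements of $\Sigma$. The set $\{\nu=j\}$ is a residue class modulo $2^{j+1}$, so the scalar matrices $\alpha_j^{\pm1}$ can be written as
\[
\alpha_{j}^{\pm1}=\sum\nolimits_{t=0}^{2^{j+1}-1}S^{t}\Delta^{\pm1}Q_{j}S^{-t}.
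\]
This gives $\ell(\alpha_{j}^{\pm1})=O(8^{j})$.

We now use Horner's rule, as in \cite{BKL}. Let $L_{j}$ be the maximum of $\ell$ on $\K_{j}$. Every element of $\K_{j+1}$ has the form $c_{0}+\alpha_{j}(c_{1}+\alpha_{j}(\cdots+\alpha_{j}c_{15}))$ with $c_{t}\in\K_{j}$. By \eqref{eq:unit}, $L_{j+1}\leq16L_{j}+O(8^{j})$, so that $L_{j}=O(16^{j})$. Since $\F_{q^{r}}\subseteq\K_{j}$ for some $j$ with $16^{j}<16r$, we get $\ell=O(r)$ on $\F_{q^{r}}$, and hence on $T^{k}$ for $k\leq d$. The lemma follows from the description of $M_{\{i\}}$.
\end{proof}

\subsection{Spectrum of links}

The next lemma is essentially contained in \cite{KO}, and the estimate for the Heisenberg group goes back to \cite{EJ}. We include the short proof.

\begin{lem}\label{lem:links}
Let $Z$ be the complex whose $d$-cells are $\{gH_{0}(\F),\ldots,gH_{d}(\F)\}$, $g\in G$. Then $Z$ and its links of positive dimension are connected, and its one-dimensional links have second eigenvalue at most $|\F|^{-1/2}$.
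\end{lem}

\begin{proof}
By \eqref{eq:stab}, the $d$-cells correspond to the elements of $G$, and those which contain a given cell of type $I$ form a coset of $M_{I}$. Right multiplication by $U_{j}(\F)$ changes only the $j$-th vertex of a cell. These subgroups generate $G$, and those with $j\notin I$ generate $M_I$, which gives the connectivity.

A one-dimensional link is the coset graph of $\langle U_{i}(\F),U_{j}(\F)\rangle$ with respect to the two generating subgroups. It is complete bipartite if $i,j$ are not consecutive. For $j=i+1$ the group is $T\times T\times T^{2}$, with the law
\[
(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+ab').
\]
The two cosets of $(a,b,c)$ are labeled by $(b,c)$ and $(a,c-ab)$, so $(b,c)$ is adjacent to $(a,x)$ iff $c-x=ab$. Under the Fourier transform of $T^{2}$, the normalized biadjacency matrix splits into the blocks $B_{\chi}=\big(\chi(ab)/|T|\big)_{a,b\in T}$, one for each additive character $\chi$.

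The trivial character gives a block of rank one, which accounts for the eigenvalues $\pm1$. For any other $\chi$, the set $T_{\chi}=\{b\in T:\chi(Tb)=1\}$ is a proper $\F$-subspace of $T$, as $\F$ is central. The $(b,b')$-entry of $B_{\chi}^{*}B_{\chi}$ is $1/|T|$ if $b-b'\in T_{\chi}$, and zero otherwise. Hence $\|B_{\chi}\|^{2}=|T_{\chi}|/|T|\leq1/|\F|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}]
Take $\F=\F_{q^r}$. The complex $X_{n}^{r}$ is obtained from $Z$ by replacing each vertex of type $i$ with $[H_{i}(\F):H_{i}]$ copies, and each cell with all of its lifts. Its links are obtained from those of $Z$ in the same way. This preserves connectivity, and only adds zeros to the normalized spectra of the one-dimensional links. Thus (2) follows from Lemma \ref{lem:links} and $d-1$ applications of Oppenheim's theorem.

A vertex lies in at most $\prod_{i}|H_{i}(\F)|\leq q^{O(r)}$ top cells. Two adjacent vertices have the form $ghH_{i}$ and $gh'H_{j}$, with $h\in H_{i}(\F)$ and $h'\in H_{j}(\F)$. By Lemma \ref{lem:short}, $h^{-1}h'$ has word length $O(r)$. So the two vertices are joined by a chain of $O(r)$ cells of $X_{n}$, each meeting the next, which proves (1). Finally, $e_{01}(\K)\subseteq G\subseteq GL_{d+1}(R)$, $|R|=q^{4n^{3/2}}$ and $|H_{i}|=O(1)$, which gives (3).
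\end{proof}

\end{document}
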